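\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\Val{\mathsf{Val}}
\newcommand\dst{\mathsf{dst}}
\newcommand\one{\mathbf 1}
\DeclareMathOperator*{\opt}{opt}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}

\title{Adding Noise to Priced Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Priced timed games (PTGs) model the cost-optimal control of real-time
systems. They are hard in the worst case: the value problem is PSPACE-hard
with one clock and undecidable with two, and with negative prices the value
cannot in general be approximated. We show that these barriers give way when
the prices of transitions are slightly perturbed at random. Under noise of
inverse-polynomial magnitude, the \emph{exact} value functions of a one-clock
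PTG of size $n$ with nonnegative prices can be computed, with high
probability, in time $n^{O(\log n/\log\log n)}$. Under uniform noise the time
is polynomial if every cycle resets the clock, a class that is PSPACE-hard in
the worst case. The first bound extends, for high-precision solutions, to a
large class of games with negative prices. It rests on an isolation lemma that
assumes only Lipschitz dependence on the prices. For any number of clocks and
prices of any sign, we show that almost every PTG can be decided and has
computable $\varepsilon$-optimal strategies, and we bound the time needed.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} is a finite automaton whose transitions test
and reset real-valued clocks. In a priced timed game
(PTG)~\cite{ABM04,BCFL04} its locations are divided between a controller,
Player~1, and an environment, Player~2. Waiting in a location is charged at a
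fixed price-rate, and each transition has a price. Player~1 wants to reach a
target as cheaply as possible, whatever Player~2 does.

Brihaye, Geeraerts, Krishna, Manasa, Monmege and Trivedi~\cite{BGK14} ended
their study of PTGs with negative prices with two questions.
\begin{enumerate}
\item[(\emph i)] Can one-clock PTGs with nonnegative prices be solved in
  polynomial time, as had long been conjectured?
\item[(\emph{ii})] Can $\varepsilon$-optimal strategies be computed for PTGs
  with any number of clocks?
\end{enumerate}
In the worst case the answers are negative: for (\emph i) unless
$\mathrm{P}=\mathrm{PSPACE}$~\cite{FIS20}, and for (\emph{ii}) in the sense
that the value cannot be approximated~\cite{GO24}. The hard instances,
however, need finely tuned prices, whereas prices in applications are measured
quantities. We therefore ask both questions in the framework of smoothed
analysis~\cite{ST04}: an adversary chooses the game, and the price of each
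transition is then perturbed by a small independent random amount.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,
  one/.style={draw,circle,minimum size=6mm},
  two/.style={draw,rectangle,minimum size=6mm}]
\node[one,label=above:$\ell_1$](a) at (0,0){$2$};
\node[two,label=above:$\ell_2$](b) at (2.6,0){$0$};
\node[one,label=above:$\ell_3$](c) at (5.2,0){$3$};
\node[one,double](d) at (7.8,0){};
\draw[->](a)--node[above]{$0$}(b);
\draw[->](b)--node[above]{$0$}(c);
\draw[->](c)--node[above]{$x=1,\ a$}(d);
\draw[->](b) to[bend right=22] node[below]{$b$}(d);
\end{tikzpicture}
\caption{A one-clock PTG. Every location has the invariant $x\le1$.}
\label{fig:ex}
\end{figure}

Fig.~\ref{fig:ex} shows a small PTG. Circles belong to Player~1 and the box to
Player~2. Locations carry price-rates, and arrows carry guards and prices. The
value in $\ell_2$ is $\max(a+3(1-x),b)$. If $0<b-a<3$, this function has a
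\emph{cutpoint}, that is, a change of slope, at $x=1-(b-a)/3$, and Player~1
should wait in $\ell_1$ until that time. In larger games each cutpoint can give
rise to several others, and their number can be exponential~\cite{FIS20}.

\paragraph{Related work}
Optimal reachability is undecidable for PTGs~\cite{BBR05,BJM15}, already with
two clocks and nonnegative prices~\cite{GOVW}. The value can be approximated
if cycles satisfy a divergence condition~\cite{BJM15,BMR18} or if time is
bounded~\cite{VO26}, but not in general~\cite{GO24}. One-clock PTGs with
nonnegative prices are solvable in exponential time
\cite{BLMR06,Rut11,HIM13}. For arbitrary prices, there are pseudo-polynomial
algorithms for subclasses~\cite{BGK14,BGH22} and an algorithm for all
one-clock games that is exponential in the unary size~\cite{MPR25}. Fearnley,
Ibsen-Jensen and Savani~\cite{FIS20} proved PSPACE-hardness even for acyclic
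one-clock games, and gave a polynomial algorithm for trees.

Beier and V\"ocking~\cite{BV06} turn pseudo-polynomial algorithms into smoothed
polynomial ones for linear binary optimization, by a form of the isolation
lemma of~\cite{MVV87}. Loff and Skomra~\cite{LS24} prove smoothed polynomial
bounds for finite discounted games and ergodic mean-payoff games. Isolation
arguments typically fix all prices but one, and find a threshold that decides
whether the remaining edge is used. This does not carry over to PTGs. A
transition is available at a continuum of times, may be used repeatedly, and
carries the same noise each time, so the threshold at one time depends on the
price itself. We know of no earlier smoothed analysis of timed games. The idea
that robustness can restore decidability appears in~\cite{Fra99} and, for
timed energy games, in~\cite{BCR14}.

\paragraph{Contributions}
Our main result, Theorem~\ref{thm:one}, concerns question (\emph i). Perturbed
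one-clock games with nonnegative prices can be solved exactly in time
$n^{O(\log n/\log\log n)}$. Under uniform noise the time is polynomial when
every cycle resets the clock, which is weaker than the usual structural
non-Zeno condition. The first bound also holds for the number of cutpoints
when price-rates and prices are arbitrary, provided that transitions on cycles
without a reset have nonnegative prices. The main tool is an isolation lemma
(Lemma~\ref{lem:iso}) for vertex potentials that may depend on all the random
prices in any Lipschitz manner.

Theorem~\ref{thm:many} concerns question (\emph{ii}). It needs no assumption on
signs, on cycles or on elapsed time, and it confines undecidability and
inapproximability to a null set of prices. Its proof is short: it combines the
refined regions of~\cite{BJM15,BMR18} with monotonicity.

We do not obtain a polynomial bound for all nonnegative one-clock games, and
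none of our bounds is a worst-case bound.

\section{Reachability-cost games on priced game graphs}

\begin{definition}
A \emph{priced game graph} is a directed multigraph, possibly infinite, with a
real price on each edge, a partition of the vertices between Players~1 and~2,
and a set of target vertices. Every other vertex has an outgoing edge.
\end{definition}

The owner of the current vertex chooses the next edge. A play that reaches a
target stops, and its cost is the sum of its prices. An infinite play costs
$+\infty$. Player~1 minimizes the cost and Player~2 maximizes it. Reaching a
target within a given cost is an open condition, so these games are
determined, and each vertex has a value in $\R\cup\{\pm\infty\}$. A strategy is
\emph{$\varepsilon$-optimal} if it guarantees the value up to $\varepsilon$.

Write $\opt$ for $\inf$ at vertices of Player~1 and for $\sup$ at those of
Player~2. We use two standard facts. First, the value of a non-target vertex
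is the $\opt$, over its outgoing edges, of the price plus the value of the
destination (Bellman's equation). Second, values do not change if some edges
are made to end the play, with the value of their destination as a final
payoff. For finite graphs we use the following result.

\begin{theorem}[\cite{BGHM17}]\label{thm:finite}
In a finite priced game graph with $k$ vertices and integer prices in $[-W,W]$,
a vertex has value $+\infty$ if and only if Player~1 cannot force a visit to a
target, and finite values lie in $[-kW,kW]$. The values, and optimal strategies
for both players from the vertices of finite value, can be computed in time
polynomial in $W$ and the size of the graph.
\end{theorem}

\section{Priced timed games}

\begin{definition}
A \emph{priced timed game} $\A$ has $d\ge1$ clocks, finitely many locations
divided between the players, a set of target locations, and a finite set $T$ of
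transitions. A location $\ell$ has an invariant and a price-rate
$\omega(\ell)\in\R$. A transition $e$ has a source, a guard, a set of clocks to
reset, a destination $\dst(e)$, and a price $c_e\in\R$. Guards and invariants
are conjunctions of comparisons between a clock and a natural number.
\end{definition}

The semantics of $\A$ is a priced game graph on the configurations $(\ell,\nu)$,
where the clock valuation $\nu$ satisfies the invariant of $\ell$. A move waits
for a time $t\ge0$ within the invariant and then takes a transition $e$ from
$\ell$. The transition must be \emph{enabled}: its guard holds, and the
invariant of $\dst(e)$ holds after the reset. The move costs
$\omega(\ell)t+c_e$. As usual, we assume that every non-target configuration
has a move and that the invariants bound all clocks by an integer $M\ge1$.

Let $n\ge4$ bound the numbers of locations, transitions and clocks. We choose
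the unit of cost so that $M|\omega(\ell)|\le1$ and $|c_e|\le1$. We write
$c=(c_e)_{e\in T}$, $\one$ for the all-ones vector, and $\|\cdot\|$ for the
maximum norm.

\begin{definition}
Let $\phi\ge1$. In a \emph{$\phi$-perturbed} PTG everything except $c$ is
fixed, and the prices $c_e$ are independent random variables in $[-1,1]$ with
densities at most $\phi$. The perturbation is \emph{uniform} if each $c_e$ is
uniformly distributed on an interval of length $1/\phi$. The game is
\emph{nonnegative} if $\omega\ge0$ and, almost surely, $c\ge0$.
\end{definition}

Thus $1/\phi$ is the magnitude of the noise. Guards, invariants and price-rates
are not perturbed. Since the input is real, running time counts arithmetic
operations and comparisons on real numbers. Throughout, $p\in(0,1)$ is an
arbitrary failure probability. Section~\ref{sec:many} proves the following
theorem.

\begin{theorem}\label{thm:many}
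Consider a $\phi$-perturbed PTG with $d$ clocks and prices of any sign,
started with all clocks at $0$. There are algorithms, correct whenever they
halt, with the following properties.
\begin{enumerate}
\item Given $K$, the first decides whether Player~1 can guarantee cost at most
  $K$. With probability at least $1-p$ it takes time $(nM\phi/p)^{O(d)}$.
\item Given $\varepsilon\in(0,1]$, the second reports that the value is
  $+\infty$, or that it is $-\infty$, or computes it up to $\varepsilon$
  together with $\varepsilon$-optimal strategies for both players. With
  probability at least $1-p$ it takes time $(nM\phi/(p\varepsilon))^{O(d^2)}$.
\item For every fixed $c$, both halt on the prices $c+t\one$ for all but
  countably many $t$.
\end{enumerate}
For $d=1$ the factor $M$ can be omitted.
\end{theorem}

This theorem gives no exact value and no bound on the number of cutpoints, and
its running time is exponential in the number of digits required. With one
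clock we can do much more. The \emph{value function} of a location $\ell$ is
$x\mapsto\Val(\ell,x)$. A cycle of transitions is \emph{reset-free} if none of
them resets the clock. Section~\ref{sec:one} proves our main result.

\begin{theorem}\label{thm:one}
Let $\A$ be a $\phi$-perturbed one-clock PTG, and let $Q$ stand for
$(n\phi/p)^{O(\log n/\log\log n)}$. Each of the following holds with
probability at least $1-p$.
\begin{enumerate}
\item If $\A$ is nonnegative, its value functions are piecewise affine with at
  most $Q$ cutpoints, and they are computed exactly in time $Q$.
\item If moreover $\A$ has no reset-free cycle and the perturbation is uniform,
  then $Q$ can be replaced by $(n\phi/p)^{O(1)}$.
\item Suppose only that the transitions on reset-free cycles have nonnegative
  prices almost surely. Then the value functions are piecewise affine with at
  most $Q$ cutpoints. Given $\phi$, $p$ and an integer $b\ge1$, they are
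  computed up to $2^{-b}$ in time $Q\cdot b^{O(1)}$.
\end{enumerate}
\end{theorem}

The algorithms in items 1 and 2 need to know neither $\phi$ nor $p$, and they
are correct whenever they halt. Their output yields $\varepsilon$-optimal
strategies: at step $i\ge1$, play within $\varepsilon2^{-i}$ of the optimum in
Bellman's equation. From a configuration of finite value Player~1 then reaches
a target, because the accumulated cost stays bounded and all prices are
positive.

\section{Games with any number of clocks}\label{sec:many}

Write $\Val(c)$ for the value of the initial configuration under prices $c$.
It is nondecreasing in every price.

For an integer $N\ge1$, take the regions of granularity $1/N$. These form a
time-abstract bisimulation with $(dMN+1)^{O(d)}$ classes~\cite{AD94}. For $d=1$,
use instead the points and open intervals into which $[0,M]$ is cut by the
constants of $\A$ and the multiples of $M/N$. This is also a time-abstract
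bisimulation, and it has $O(n+N)$ classes.

The finite game $\G_N(c)$ has pairs of a location and a region as vertices. An
edge chooses a region reachable by waiting, together with a transition enabled
there. Two moves of $\A$ represented by the same edge have delays within $2M/N$
of each other, hence costs within $2/N$. The price of the edge is the cost of
one such move, rounded down to a multiple of $1/N$. Let $\Val_N(c)$ be the value
of the initial vertex. By Theorem~\ref{thm:finite}, $\G_N(c)$ is solved in time
$(nMN)^{O(d)}$, or $(nN)^{O(1)}$ if $d=1$. Here and below, $M$ enters the bounds
only through the size of $\G_N$.

\begin{lemma}\label{lem:sandwich}
With $\delta=3/N$ we have
$\Val(c-\delta\one)\le\Val_N(c)\le\Val(c+\delta\one)$.
\end{lemma}
\begin{proof}
By bisimulation, a strategy of either player in one game can be followed in the
other. Corresponding plays reach a target at the same step, and corresponding
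moves differ in cost by at most $\delta$.\qed
\end{proof}

In particular, whether $\Val(c)=+\infty$ does not depend on $c$. In the worst
case the two bounds of Lemma~\ref{lem:sandwich} need not approach each other,
since plays can be arbitrarily long. For random prices they do.

\begin{lemma}\label{lem:boundary}
If $S\subseteq\R^T$ is upward closed, then
$\Pr[c+\delta\one\in S,\ c-\delta\one\notin S]\le2n\phi\delta$.
\end{lemma}
\begin{proof}
Upward closed sets are Lebesgue measurable. Pass from $c-\delta\one$ to
$c+\delta\one$ by raising one coordinate at a time, in a fixed order. If the
event occurs, one of these steps enters $S$. Given all prices other than $c_e$,
the step for $e$ enters $S$ only if $c_e$ lies in a certain interval of length
$2\delta$.\qed
\end{proof}

\begin{lemma}\label{lem:stable}
There is $L=(nM\phi/p)^{O(d)}$ such that, for each $0<\delta\le1/L$, the
following holds with probability at least $1-p$. The values
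$\Val(c-\delta\one)$ and $\Val(c+\delta\one)$ are the same infinity, or they
lie in $[-L,L]$ and differ by at most $L\delta$. For $d=1$ the factor $M$ can be
omitted.
\end{lemma}
\begin{proof}
Assume that the value is not $+\infty$. Let $N=\lceil48n\phi/p\rceil$ and
$\eta=3/N$, and let $B$ be four times the number of vertices of $\G_N$. By
Lemma~\ref{lem:boundary}, with probability at least $1-p/2$ either
$\Val(c+4\eta\one)=-\infty$ or $\Val(c-4\eta\one)>-\infty$. In the first case
the claim holds for all $\delta\le\eta$. In the second case
$\Val_N(c\pm3\eta\one)$ are finite by Lemma~\ref{lem:sandwich}. The edge prices
of these two finite games lie in $[-4,4]$, so
\[
-B\le\Val_N(c-3\eta\one)\le\Val(c-2\eta\one)\le\Val(c+2\eta\one)
\le\Val_N(c+3\eta\one)\le B .
\]
Let $g$ be $\Val$ truncated to $[-B,B]$. Applying Lemma~\ref{lem:boundary} to
the sets $\{g>t\}$ and integrating over $t\in[-B,B]$ gives
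$\mathbb E[g(c+\delta\one)-g(c-\delta\one)]\le4Bn\phi\delta$. Take
$L=8Bn\phi/p+1/\eta$. By Markov's inequality the difference exceeds $L\delta$
with probability at most $p/2$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:many}]
For $N=1,2,4,\dots$ and $\delta=3/N$, compute $v^\pm=\Val_N(c\pm\delta\one)$.
By Lemma~\ref{lem:sandwich},
\[
\Val(c-2\delta\one)\le v^-\le\Val(c)\le v^+\le\Val(c+2\delta\one).
\]
If $v^+$ is finite, an optimal strategy of Player~1 in $\G_N(c+\delta\one)$
guarantees cost at most $v^+$ in $\A$. The symmetric statement holds for
Player~2 and $v^-$.

The first algorithm answers yes when $v^+\le K$ and no when $v^->K$. If it
does neither, then $\Val(c-2\delta\one)\le K<\Val(c+2\delta\one)$. By
Lemma~\ref{lem:boundary} this has probability at most $p$ once
$N\ge12n\phi/p$.

The second algorithm stops when $v^-$ and $v^+$ are the same infinity or differ
by at most $\varepsilon$. By Lemma~\ref{lem:stable}, with probability at least
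$1-p$ it has stopped by the first $N$ with $2\delta\le\varepsilon/L$.

Finally, $t\mapsto\Val(c+t\one)$ is monotone. The first algorithm halts unless
$t$ is the supremum of the points where this function is at most $K$. The
second halts unless $t$ is one of its countably many discontinuities or the
supremum of the points where it is $-\infty$.\qed
\end{proof}

\section{One-clock priced timed games}\label{sec:one}

The proof of Theorem~\ref{thm:one} has three ingredients. We first cut the game
at its resets. We then show that the cut game is easy on any interval of time
in which the nearly optimal transitions form a forest. Finally, we show that
noise makes them form a forest at all times.

Rescale time so that the clock ranges over $[0,1]$ and $|\omega|\le1$. From now
on, \emph{regions} are the $O(n)$ points and open intervals into which the
constants of $\A$, together with $0$ and $1$, cut $[0,1]$.

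\subsection{Reduction to games without resets}

Let $X$ be the set of resetting transitions. For
$\tau\in(\R\cup\{\pm\infty\})^X$, the \emph{cut game} $\A[\tau]$ is played like
$\A$, except that a transition $f\in X$ costs $\tau_f$ instead of $c_f$ and ends
the play. Let $U_\ell(x;c,\tau)$ be its value from $(\ell,x)$, and put
\[
F_c(\tau)_f=c_f+U_{\dst(f)}(0;c,\tau),\qquad
\tau^*_f(c)=c_f+\Val(\dst(f),0).
\]
Then $\A[\tau^*]$ has the same values as $\A$, and $F_c(\tau^*)=\tau^*$. The map
$F_c$ is monotone, and $F_c(\tau+t\one)\le F_c(\tau)+t\one$ for $t\ge0$.
Distances between vectors with the same infinite entries are taken over the
finite entries.

In all three cases of the theorem, almost surely there is $\gamma\in(0,1]$ such
that
\begin{equation}\label{eq:P}
\text{every transition on a reset-free cycle has price at least }\gamma .
\end{equation}

\begin{lemma}\label{lem:basic}
Assume \eqref{eq:P}.
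\begin{enumerate}
\item Whether $U_\ell(x;c,\tau)$ is $+\infty$, $-\infty$ or finite depends only
  on $\ell$, the region of $x$ and the infinite entries of $\tau$. It can be
  determined in polynomial time.
\item Where finite, $U_\ell$ is $1$-Lipschitz in $x$ on each open region.
\item Let $c,c'$ satisfy \eqref{eq:P}. Let $\tau,\tau'$ have the same infinite
  entries, and finite entries in $[-\Theta,\Theta]$. Then finite values have
  absolute value at most $\Theta+O(n^2)$, and
  \[
  |U_\ell(x;c,\tau)-U_\ell(x;c',\tau')|
  \le\|\tau-\tau'\|+O\big((n^2+\Theta)/\gamma\big)\,\|c-c'\| .
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
A play of $\A[\tau]$ lasts at most one time unit, and it uses each transition
that is not on a reset-free cycle at most once. So a play with $j$ moves and
finite cost costs at least $\gamma(j-n)-n-1-\Theta$. If Player~1 can force the
play to end in a given set of targets and resetting transitions, then an
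attractor strategy on regions does so in $O(n^2)$ moves. Hence the value is
less than $+\infty$ exactly when she can force an end at a target or at some
$f$ with $\tau_f<+\infty$. It is $-\infty$ exactly when she can force an end at
some $f$ with $\tau_f=-\infty$. This proves item~1 and the bound on finite
values.

Take a strategy of Player~1 that is $\varepsilon$-optimal for $(c,\tau)$, with
$\varepsilon\le1$. Each play it allows either has cost $-\infty$ or has
$O((n^2+\Theta)/\gamma)$ moves. Evaluating the same strategy under $(c',\tau')$
gives one direction of item~3, and the other is symmetric.

For item~2, let $x,x'$ lie in a region $(a,a')$. Map $[x,a']$ affinely onto
$[x',a']$, and fix all later times. This maps plays from $(\ell,x)$ bijectively
to plays from $(\ell,x')$ with the same transitions. The time spent before $a'$
is scaled uniformly, so costs change by at most $|x-x'|$.\qed
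\end{proof}

With nonnegative prices, boundedly many resets suffice~\cite{BLMR06}. We need
a version that also gives the order in which the entries of $\tau^*$ are found.
We sort entries increasingly, breaking ties by a fixed order on $X$. Let
$\tau^{[j]}$ be the vector that keeps the $j$ smallest entries of $\tau$ and has
$+\infty$ elsewhere.

\begin{lemma}\label{lem:order}
Let $\omega\ge0$ and let all prices be positive. Then $\tau^*$ is the only
nonnegative fixed point of $F_c$, and $\tau^*=F_c^{\,n}(+\infty)$. Moreover
$(\tau^*)^{[j+1]}=F_c\big((\tau^*)^{[j]}\big)^{[j+1]}$ for $j<|X|$.
\end{lemma}
\begin{proof}
Let $\bar\tau$ be a nonnegative fixed point, with entries sorted as
$f_1,f_2,\dots$. Suppose that $\tau\ge\bar\tau$ agrees with $\bar\tau$ on
$f_1,\dots,f_j$. By monotonicity $F_c(\tau)\ge\bar\tau$. We claim that equality
holds on $f_1,\dots,f_{j+1}$.

Put $t=\bar\tau_{f_{j+1}}$. If $t=+\infty$ then $\tau=\bar\tau$. Otherwise
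$\min(\tau,t)=\min(\bar\tau,t)$ entrywise. All costs are nonnegative, so every
play has the same cost in $\A[\tau]$ and $\A[\bar\tau]$ after truncation at $t$.
Hence so do the values. For $i\le j+1$ we have
$U_{\dst(f_i)}(0;c,\bar\tau)=\bar\tau_{f_i}-c_{f_i}<t$, so this value is the
same in $\A[\tau]$. This proves the claim.

By induction $F_c^{\,n}(+\infty)=\bar\tau$, which gives the first two
assertions. The last one is the claim for $\tau=(\tau^*)^{[j]}$.\qed
\end{proof}

\subsection{Reduction to forests}

Fix $c$ satisfying \eqref{eq:P}, a vector $\tau$, and an open region $I$. Extend
the finite functions $U_\ell$ continuously to the closure $\bar I$. For a
transition $e$ enabled on $I$, let $W_e$ be the constant $\tau_e$ if $e\in X$,
and the function $c_e+U_{\dst(e)}$ otherwise. We ignore locations with infinite
$U_\ell$ and transitions with infinite $W_e$, since they play no part in a
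finite optimum. For a non-target $\ell$ and $x\le z$ in $\bar I$,
\begin{equation}\label{eq:local}
U_\ell(x)=\opt\Big(\omega(\ell)(z-x)+U_\ell(z),\
\opt_{e,\ x\le y\le z}\ \omega(\ell)(y-x)+W_e(y)\Big),
\end{equation}
where $e$ ranges over the transitions from $\ell$ enabled on $I$. Inside $I$
this is Bellman's equation, with the moves that wait at least until $z$ grouped
together. It extends to $\bar I$ by continuity.

The \emph{slack} at $x$ of a transition $e$ from $\ell$ is
$|W_e(x)-U_\ell(x)|$, and $e$ is \emph{tight} at $x$ if its slack is $0$. If the
optimum in \eqref{eq:local} is attained at $(e,y)$, then $e$ is tight at $y$.
Indeed, for Player~1,
\[
U_\ell(x)=\omega(\ell)(y-x)+W_e(y)\ge\omega(\ell)(y-x)+U_\ell(y)\ge U_\ell(x),
\]
and the case of Player~2 is symmetric. So transitions that are nowhere tight in
$[x,z]$ may be deleted from \eqref{eq:local}.

A \emph{circuit} is a simple cycle of transitions in which directions are
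ignored. A loop and a pair of parallel transitions count as circuits. A set of
transitions without a circuit is a \emph{forest}. The next lemma is a local
form of the polynomial bound for games on trees in~\cite{FIS20}.

\begin{lemma}\label{lem:forest}
Let $J=[z',z]\subseteq\bar I$, and let $H$ be a forest containing every
non-resetting transition that is tight somewhere in $J$. Then each $U_\ell$ is
piecewise affine on $J$, with at most $2n^2$ cutpoints in its interior. These
functions can be computed from $H$ and the numbers $U_\ell(z)$ in polynomial
time.
\end{lemma}
\begin{proof}
Keep only the transitions of $H$ and $X$ in \eqref{eq:local}. As $H$ has no
directed cycle, the equation defines the functions one after another, by
pointwise and running optima. They are therefore piecewise affine, with slopes
among $0$ and the numbers $-\omega(\ell)$. Each is computed in time polynomial
in the number of pieces of the earlier ones. It remains to count cutpoints.

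Choose a number strictly between each two consecutive possible slopes. There
are at most $n$ such thresholds. Fix one of them, $\sigma$. A \emph{valley}
(\emph{peak}) of a function $g$ is a strict local minimum (maximum) of
$g(x)-\sigma x$ in the interior of $J$. The valleys and peaks of $U_\ell$
alternate. Let $t_\ell$ be the larger of their two numbers.

Let $\ell$ belong to Player~1, and let $x$ be a valley of $U_\ell$. Some
transition $e$ from $\ell$ is tight at $x$, since otherwise none is tight near
$x$, and \eqref{eq:local} makes $U_\ell$ affine near $x$. We have
$W_e\ge U_\ell$ with equality at $x$, so $x$ is a valley of $W_e$. Constants
have no valleys, so $e\in H$ and $x$ is a valley of $U_{\dst(e)}$. For Player~2
the same argument applies to peaks. In both cases
\[
t_\ell\le1+\sum_{e\in H\text{ from }\ell}t_{\dst(e)} .
\]
Thus $t_\ell$ is at most the number of directed paths of $H$ that start in
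$\ell$. In a forest this number is at most $n$. Every cutpoint is a valley or a
peak for some threshold, which gives the bound $2n^2$.\qed
\end{proof}

The \emph{margin} $\rho(x)$ at $x\in\bar I$ is the least $\delta$ such that the
non-resetting transitions with slack at most $\delta$ at $x$ contain a circuit.
We set $\rho(x)=1$ if there is no such $\delta\le1$. Slacks are $2$-Lipschitz in
$x$, and hence so is $\rho$.

\begin{lemma}\label{lem:sweep}
Assume \eqref{eq:P}, and that the margin is everywhere positive. Then the value
functions of $\A[\tau]$ are piecewise affine. They can be computed exactly in
time $n^{O(1)}\int_0^1dx/\rho(x)$, which also bounds their number of cutpoints.
\end{lemma}
\begin{proof}
Find the infinite values by Lemma~\ref{lem:basic}. Then proceed backwards in
time, as in~\cite{BLMR06,HIM13}. Let $a$ be an endpoint of a region, and suppose
that the values to its right are known. By Bellman's equation, the values at
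$a$ satisfy a system
\[
u_\ell=\opt\big(\{w_\ell\}\cup\{\tau_e\mid e\in X\}
 \cup\{c_e+u_{\dst(e)}\mid e\notin X\}\big),
\]
with $u_\ell=0$ at targets. Here $e$ ranges over the transitions from $\ell$
enabled at $a$. The term $w_\ell$ is the right limit of $U_\ell$ at $a$, and it
is omitted if time cannot elapse. The left limits at $a$ satisfy a system of
the same form. In it, $e$ ranges over the transitions enabled just before $a$,
and $w_\ell=U_\ell(a)$ is omitted if $a$ violates the invariant.

In either system, substitute the known infinite values, and let $u$ be the true
solution in the remaining unknowns. Iterate the system $n+1$ times from
$+\infty$. The result is at least $u$, by monotonicity. Conversely, let Player~1
always choose an option that attains $u_\ell$. Every non-resetting transition
taken then satisfies $u_\ell\ge c_e+u_{\dst(e)}$. Reset-free cycles have
positive price, so no unknown is visited twice, and the result is at most $u$.
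So both systems are solved in polynomial time.

Inside a region, suppose that the values at $z$ are known. Compute $\rho(z)$.
The non-resetting transitions with slack less than $\rho(z)$ at $z$ form a
forest, and no other is tight in $J=[z-\rho(z)/4,z]\cap\bar I$. Apply
Lemma~\ref{lem:forest} to $J$ and continue from its left end. On $J$ we have
$\rho\le3\rho(z)/2$. So every step but the last one in the region contributes
at least $1/6$ to the integral, and the whole integral is at least $1$.\qed
\end{proof}

\subsection{An isolation lemma for Lipschitz potentials}

Let $c(Z)$ be the sum of the prices around a circuit $Z$, with signs given by
the directions of the transitions. The values $U_\ell$ cancel around $Z$. So if
all slacks on $Z$ are at most $\delta$, then
\begin{equation}\label{eq:circuit}
|c(Z)|\le n\delta .
\end{equation}
For a fixed $Z$ this is unlikely. But there may be exponentially many circuits,
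and then some of them typically have exponentially small sums. We must show
that the game does not select one of those. The idea is that a Lipschitz
selection cannot use the fine digits of $c$ to decide which transitions are
coarsely tight. We eliminate circuits in rounds, using finer digits in each
round. (Circuits are also eliminated in rounds in~\cite{FGT16}, there for
minimum-weight matchings and with chosen weights.)

Let $H$ be a directed multigraph whose edges are distinct elements of $T$. A
\emph{potential} $\pi$ assigns an element of $\R\cup\{\pm\infty\}$ to each
vertex. An edge $e$ from $u$ to $v$ is \emph{$\delta$-tight} if $\pi_u$ and
$\pi_v$ are finite and $|c_e+\pi_v-\pi_u|\le\delta$. For $L\ge1$ put
\[
q=\lceil\log_2n\rceil,\quad h=\min\{i\mid q^i>n\},\quad
B=2^{14}n^5h^2\phi L^2/p^2,\quad \delta=B^{-8h}.
\]
Note that $h=O(\log n/\log\log n)$.

\begin{lemma}\label{lem:iso}
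Let $G\subseteq[-1,1]^T$, let $J\subseteq[0,1]$, and let $\pi(c,x)$ be a
potential for each $(c,x)\in G\times J$. Suppose that for all
$s\in[\delta,1/L]$, whenever $\|c-c'\|\le s$ and $|x-x'|\le s$, corresponding
entries of $\pi(c,x)$ and $\pi(c',x')$ are the same infinity or differ by at
most $Ls$. Then, outside an event of probability at most $p$, if $c\in G$ then
the $\delta$-tight edges form a forest for every $x\in J$.
\end{lemma}
\begin{proof}
The \emph{rank} of a multigraph is the number of edges outside a spanning
forest. We first observe that a multigraph of rank at most $k$ has at most
$8^k$ edge sets that are unions of circuits. Delete the bridges. A remaining
component of rank $r\ge1$ is a single circuit, or it is a subdivision of a
multigraph of minimum degree at least $3$, which has at most $3(r-1)$ edges. So
the remaining edges fall into at most $3k$ paths and circuits, and every circuit
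is a union of some of these.

For $0\le j\le h$ let $k_j=q^{h-j}$, so that $k_0>n$ and $k_h=1$. Define
\[
\delta_0=1,\qquad \delta_{j+1}=\delta_j^{\,1+1/k_{j+1}}/B .
\]
Since $\prod_j(1+1/k_j)\le\exp(2)<8$, we have $\delta_h\ge\delta$. Let $E_j$ be
the set of $c\in G$ such that, for every $x\in J$, the $\delta_j$-tight edges
have rank less than $k_j$. Then $E_0=G$, and the conclusion holds on $E_h$. It
suffices to cover each set $E_j\setminus E_{j+1}$ by an event of probability at
most $p/h$.

Fix $j$, and write $k=k_{j+1}$ and $s=\delta_j/(6L)$. Then $s\in[\delta,1/L]$.
Partition $[-1,1]$ into at most $3/s$ intervals, and $[0,1]$ into at most $2/s$
intervals, all of length at most $s$. The first partition divides $[-1,1]^T$
into boxes. Call an interval \emph{light} for $e$ if $c_e$ falls in it with
probability less than $ps/(6nh)$. With probability at least $1-p/(2h)$, no
price falls in an interval that is light for it.

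Now condition on $c$ lying in a box $C$ that has no light side and that meets
$E_j$. The prices are still independent, with densities at most
\[
\psi=6nh\phi/(ps)=36nh\phi L/(p\delta_j).
\]
Fix $c^0\in C\cap E_j$. For each interval $Y$ of the second partition that meets
$J$, fix $x^0\in Y\cap J$, and let $H_Y$ be the set of $\delta_j$-tight edges at
$(c^0,x^0)$. This graph has rank less than $k_j=qk$, and it does not depend on
the position of $c$ within $C$.

Let $c\in C\cap G$ and $x\in Y\cap J$. Between $(c,x)$ and $(c^0,x^0)$, each
quantity $c_e+\pi_v-\pi_u$ with finite potentials changes by at most
$s+2Ls\le\delta_j/2$. So every edge that is $\delta_{j+1}$-tight at $(c,x)$ lies
in $H_Y$. If $c\notin E_{j+1}$, then for some $Y$ there is therefore a union of
circuits $H'\subseteq H_Y$, of rank at least $k$, whose edges are all
$\delta_{j+1}$-tight at one point $(c,x)$. As in \eqref{eq:circuit}, each
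circuit $Z$ of $H'$ then satisfies $|c(Z)|\le n\delta_{j+1}$.

This last condition involves neither $\pi$ nor $x$. For a fixed $H'$, choose a
spanning forest and $k$ edges outside it, and condition on all other prices.
The fundamental circuit of each chosen edge confines the price of that edge to
an interval of length $2n\delta_{j+1}$. So the condition has probability at most
$(2n\delta_{j+1}\psi)^k$. There are at most $2/s$ choices of $Y$, and at most
$8^{qk}\le(8n^3)^k$ choices of $H'$ for each. The total conditional probability
is thus at most
\[
\frac{12L}{\delta_j}
\Big(\frac{576\,n^5h\phi L}{p}\cdot\frac{\delta_{j+1}}{\delta_j}\Big)^{k}
=12L\Big(\frac{576\,n^5h\phi L}{pB}\Big)^{k}
\le12L\Big(\frac{p}{24hL}\Big)^{k}\le\frac p{2h}.
\]
Averaging over the boxes and adding the light intervals gives $p/h$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\paragraph{Nonnegative games}
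Put $\tau^0=+\infty$ and $\tau^{j+1}=F_c(\tau^j)$. The algorithm solves
$\A[\tau^0],\dots,\A[\tau^n]$ by Lemma~\ref{lem:sweep}. By
Lemma~\ref{lem:order}, the last of these games has the values of $\A$.

Let $\gamma=p/(2n\phi)$ and $G=[\gamma,1]^T$, so that $\Pr[c\in G]\ge1-p/2$.
Apply Lemma~\ref{lem:basic} inductively on $G$. The infinite entries of $\tau^j$
do not depend on $c$, its finite entries are $O(n^3)$, and
$U_\ell(x;c,\tau^j(c))$ is $O(n^4/\gamma)$-Lipschitz in $c$. It is also
$1$-Lipschitz in $x$ on each open region $I$.

So Lemma~\ref{lem:iso} applies, with $L=O(n^4/\gamma)$, to these potentials on
$J=\bar I$ and to the non-resetting transitions enabled on $I$. Apply it to each
of the $O(n^2)$ pairs $(j,I)$, with failure probabilities that sum to $p/2$. Then
with probability at least $1-p$ all margins are at least $1/Q$. Item~1 follows
from Lemma~\ref{lem:sweep}.

\paragraph{Nonnegative games without reset-free cycles}
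Here the algorithm solves the games $\A[(\tau^*)^{[j]}]$ for $j=0,\dots,|X|$,
obtaining each vector from the previous game by Lemma~\ref{lem:order}. The idea
is that the noise on the resetting transitions hides the dependence of $\tau^*$
on the other prices.

The vector $c$ is uniform on an open box $\Omega$ of positive vectors. The set
$X_0$ of those $f\in X$ with $\tau^*_f<+\infty$ does not depend on $c$. Let
$\Psi(c)$ be obtained from $c$ by replacing $c_f$ with $\tau^*_f(c)$ for each
$f\in X_0$. We need two properties of $\Psi$.

\emph{First, $\Psi$ is injective and preserves volume.} Fix an ordering
$f_1,f_2,\dots$ of $X_0$, and consider those $c$ for which $\tau^*$ is sorted in
this order. By Lemma~\ref{lem:order},
\[
\tau^*_{f_j}=c_{f_j}+U_{\dst(f_j)}\big(0;c,(\tau^*)^{[j-1]}\big).
\]
The last term is a continuous function of the non-resetting prices and of
$\tau^*_{f_1},\dots,\tau^*_{f_{j-1}}$. So on this set $\Psi$ is a composition of
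maps that each add to one coordinate a function of the others. Such maps are
injective and preserve volume. Different orderings have disjoint images.

\emph{Second, the image contains long segments.} Let $\Delta=p/(8n\phi)$, and let
$\Omega'$ consist of the points of $\Omega$ at distance more than $\Delta$ from
its boundary. Then $\Pr[c\notin\Omega']\le p/4$. Let $c\in\Omega'$, $e\notin X$
and $|t|\le\Delta$. We claim that adding $t$ to coordinate $e$ of $\Psi(c)$ gives
a point of $\Psi(\Omega)$. Let $c'$ be $c$ with $t$ added to $c_e$. Obtain $c''$
from $c'$ by setting
\[
c''_f=\tau^*_f(c)-U_{\dst(f)}(0;c',\tau^*(c))\qquad(f\in X_0).
\]
A play of a cut game uses $e$ at most once, so $|c''_f-c_f|\le|t|$ and
$c''\in\Omega$. By construction $\tau^*(c)$ is a fixed point of $F_{c''}$. By
Lemma~\ref{lem:order} it equals $\tau^*(c'')$, which proves the claim.

Fix $j$, a point $x$ of an open region, and $\delta<1$. Suppose that
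$\rho(x)\le\delta$ in $\A[(\tau^*)^{[j]}]$. The circuit that witnesses this is
not a directed cycle, so two of its transitions $e\ne e'$ have the same source.
Hence
\[
|c_e+U_{\dst(e)}(x)-c_{e'}-U_{\dst(e')}(x)|\le2\delta .
\]
Read this as a condition on $\Psi(c)$, and consider a line on which only
coordinate $e$ varies. Along it $(\tau^*)^{[j]}$ is constant. So are both values
of $U$, because $e$ cannot be reached from either destination without a reset.
The condition therefore holds on a part of the line of length at most
$4\delta$. If the line meets $\Psi(\Omega')$, it meets $\Psi(\Omega)$ in a set of
length at least $2\Delta$. By Fubini's theorem and a union bound over $(e,e')$,
\[
\Pr[c\in\Omega',\ \rho(x)\le\delta]\le2n^2\delta/\Delta .
\]

There are at most $2^n$ circuits. By \eqref{eq:circuit}, with probability at
least $1-p/4$ all margins exceed $\eta=p/(8n\phi2^n)$. Let $E$ be the
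intersection of this event with $\Omega'$. Then
\[
\mathbb E\Big[\frac{1_E}{\rho(x)}\Big]
\le1+\int_1^{1/\eta}\frac{2n^2}{\Delta t}\,dt
=1+\frac{2n^2}{\Delta}\ln\frac1\eta=(n\phi/p)^{O(1)} .
\]
Integrate over $x$, sum over $j$, and apply Markov's inequality with failure
probability $p/2$. Item~2 follows from Lemma~\ref{lem:sweep}.

\paragraph{Negative prices}
Now the number of resets in good plays need not be bounded, and $\tau^*$ need not
be continuous in $c$. We use Lemma~\ref{lem:stable} instead. Call $c$
\emph{$i$-stable} if it satisfies \eqref{eq:P} with $\gamma=p/(8n\phi)$ and the
following holds for all $s\in[2^{-i},1/L_i]$: corresponding entries of
$\tau^*(c-s\one)$ and $\tau^*(c+s\one)$ are the same infinity, or they lie in
$[-L_i,L_i]$ and differ by at most $L_is$. Apply Lemma~\ref{lem:stable} to each
configuration $(\dst(f),0)$ and each relevant power of two, and use
monotonicity for the other values of $s$. This shows that, for a suitable
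$L_i=(n\phi i/p)^{O(1)}$, the vector $c$ is $i$-stable with probability at least
$1-p/4$.

Let $i_0=\lceil Cn\log(n\phi/p)\rceil$ for a large constant $C$, and let $G$ be
the set of $i_0$-stable vectors. If $c,c'\in G$ and $\|c-c'\|\le s$, then both
$\tau^*(c)$ and $\tau^*(c')$ lie between $\tau^*(c-s\one)$ and $\tau^*(c+s\one)$.
By Lemma~\ref{lem:basic}, on each region the potentials $U_\ell(x;c,\tau^*(c))$
therefore satisfy the estimate required in Lemma~\ref{lem:iso} for all
$s\in[2^{-i_0},1/L]$, with $L=(n\phi i_0/p)^{O(1)}$. Apply that lemma to each
open region, with failure probabilities that sum to $p/4$. Its parameter $\delta$
is $(p/(n\phi i_0))^{O(h)}$. This is at least $2^{-i_0}$ if $C$ is large enough,
so the hypothesis is met. Thus, with probability at least $1-p/2$, all margins
of $\A[\tau^*]$ exceed $\delta\ge1/Q$. Lemma~\ref{lem:sweep} gives the bound on
cutpoints.

It remains to compute $\tau^*$ up to $2^{-b}$, since solving the corresponding
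cut game then gives the value functions up to $2^{-b}$. If
$\|\tau-\tau^*\|\le\delta/4$, the margins of $\A[\tau]$ are at least $\delta/2$,
so $F_c(\tau)$ can be evaluated in time $Q$. By Theorem~\ref{thm:many}, with
probability at least $1-p/4$ we find such a $\tau$, with the correct infinite
entries, in time $Q$. From now on we keep the infinite entries fixed.

Choose $i=O(b+i_0)$ with $2^{-i}\le2^{-b}/(2L_i)$, and assume that $c$ is also
$i$-stable. This fails with probability at most $p/4$. Suppose that
$\|\tau^0-\tau^*\|\le r$, where $2^{-b}\le r\le\delta/4$. We halve the error by
an anchored iteration in the style of Halpern~\cite{Hal67}. Put
\[
\alpha=1/(8L_i),\qquad \tau^{k+1}=(1-\alpha)F_c(\tau^k)+\alpha\tau^0 .
\]
The map $F_c$ is nonexpansive and fixes $\tau^*$. So all iterates stay within
$r$ of $\tau^*$, and
\[
\|F_c(\tau^k)-\tau^k\|\le\|F_c(\tau^k)-\tau^{k+1}\|+\|\tau^{k+1}-\tau^k\|
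\le2\alpha r+2r(1-\alpha)^k .
\]
After $O(\alpha^{-1}\log\alpha^{-1})$ steps we reach a vector $\tau$ with
$\|F_c(\tau)-\tau\|<s$, where $s=4\alpha r=r/(2L_i)$ lies in $[2^{-i},1/L_i]$.

Let $\tau^+=\tau^*(c+s\one)$. It has the same infinite entries as $\tau^*$, and
$\tau^+=F_{c+s\one}(\tau^+)\ge F_c(\tau^+)+s\one$. Suppose that
$t=\max_f(\tau_f-\tau^+_f)$ is positive. Then, in every finite entry,
\[
\tau<F_c(\tau)+s\one\le F_c(\tau^+)+(t+s)\one\le\tau^++t\one ,
\]
which contradicts the choice of $t$. So $\tau\le\tau^*(c+s\one)$, and
symmetrically $\tau\ge\tau^*(c-s\one)$. By stability,
$\|\tau-\tau^*\|\le L_is=r/2$. At most $b$ such phases are needed, which proves
item~3.\qed

\section{Conclusion}

The known obstacles to solving PTGs are fragile. With any number of clocks and
prices of any sign, almost every game can be decided and admits computable
$\varepsilon$-optimal strategies. With one clock and nonnegative prices, the
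conjectured polynomial bound holds in the smoothed sense when every cycle resets
the clock. Without that condition it holds up to a factor
$O(\log n/\log\log n)$ in the exponent. We leave two questions open: whether
this factor can be removed, and whether a similar bound holds when reset-free
cycles may carry negative prices.

\end{document}
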